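\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
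\newcommand{\Err}{\mathcal{E}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}

\begin{document}

\begin{center}
\Large\textbf{The Atlas Model with Rough Noise\\ and a Phase Transition at Hurst Index $1/3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the mean-field limit of the Atlas model driven by general H\"older continuous noise. For every initial law on the half-line, the lowest particle converges locally uniformly to the unique continuous barrier at which the expected regulator grows linearly. For fractional Brownian noise with Hurst index $H$, we show that the error undergoes a phase transition. It is at least $N^{-\min\{1/2,\,H/(1-H)\}-o(1)}$ for every initial law, and this order is attained when the particles start from the equilibrium of the limit. For $H>1/3$, the equilibrium fluctuations are Gaussian and solve a Volterra equation of the first kind. For $H<1/3$, the classical rate $N^{-1/2}$ fails. No Markov property or PDE is available, and the proofs rest on a pathwise concavity estimate for the lowest particle and on a De Giorgi argument for the barrier.
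\end{abstract}

\section{Introduction}

This article concerns the large population behaviour of the Atlas model when the driving noise is rough and has memory. Given $\gamma>0$, the model consists of $N$ particles with states
\begin{equation}\label{eq:ps}
\d X^i_t=\gamma N\ind_{\{X^i_t=B^N_t\}}\,\d t+\d W^i_t,\qquad X^i_0=\xi_i,\qquad B^N_t=\min_{1\le j\le N}X^j_t .
\end{equation}
All of the drift goes to the lowest particle $B^N$, known as the Atlas particle. With Brownian noise, this is Fernholz's model for logarithmic market capitalisations \cite{fernholz,bfk}, and the basic example of a rank-based diffusion.

Jettkant \cite{jettkant} read \eqref{eq:ps} as a system of processes reflected at a common barrier. He identified its limit as a Brownian motion reflected at a barrier that makes the expected regulator equal to $\gamma t$. In general, his barrier is a measure. Using the supercooled Stefan problem, he proved that it is a continuous function if the initial law has a density of finite variation that does not vanish at zero. The convergence of $B^N$ that he obtains is that of its occupation measure, and it comes without a rate.

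Three questions remain. Is the barrier always a function, and the uniform limit of the Atlas particle? Does the limit depend on the noise being Brownian? How far is the finite system from the limit? We answer the first two for general H\"older noise. Our main result concerns the third, whose answer turns out to change when the noise becomes sufficiently rough.

\subsection{The Mean-Field Limit}

Let $(\xi_i,W^i)$, $i\ge1$, be independent copies of a pair $(\xi,W)$ of the following kind.

\begin{assumption}\label{ass}
The random variable $\xi$ is nonnegative and zero belongs to its support. The process $W$ starts from zero, and there is $H\in(0,1)$ such that the $\alpha$-H\"older seminorm $\|W\|_\alpha$ of $W$ on $[0,T]$ has finite moments of all orders, for all $\alpha<H$ and $T>0$.
\end{assumption}

We do not assume that $W$ is Markovian, a semimartingale, or independent of $\xi$. Following \cite{jettkant}, we interpret \eqref{eq:ps} as
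\begin{equation}\label{eq:psr}
X^i_t=\xi_i+W^i_t+L^i_t,\qquad \frac1N\sum_{i=1}^NL^i_t=\gamma t,
\end{equation}
where $L^i$ is continuous, nondecreasing, starts from zero, and grows only when $X^i=B^N$. Thus, tied particles share the drift. This system has a unique solution for all continuous inputs (Proposition \ref{prop:finite}), which for Brownian noise is the usual Atlas model. The candidate limit is the reflected McKean--Vlasov SDE
\begin{equation}\label{eq:mfl}
\bar X_t=\xi+W_t+\bar L_t,\qquad \bar L_t=\sup_{0\le s\le t}(b_s-\xi-W_s)_+,\qquad \ev[\bar L_t]=\gamma t .
\end{equation}

\begin{definition}
A solution of \eqref{eq:mfl} is a continuous function $b\colon[0,\infty)\to\R$ for which the last identity in \eqref{eq:mfl} holds for all $t\ge0$.
\end{definition}

Given a solution, let $(\bar X^i,\bar L^i)$ be the copy of $(\bar X,\bar L)$ driven by $(\xi_i,W^i)$. For fixed $T>0$, we measure the error by
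\[
\Err_N=\sup_{t\le T}|B^N_t-b_t|,\qquad \Err_N'=\max_{i\le N}\sup_{t\le T}|X^i_t-\bar X^i_t| .
\]
The Lipschitz property of the Skorokhod map gives $\Err'_N\le\Err_N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$.

\begin{theorem}\label{thm:mfl}
Let Assumption \ref{ass} be satisfied. Then \eqref{eq:mfl} has a unique solution $b$. It starts from zero and is locally $\alpha$-H\"older continuous on $(0,\infty)$ for all $\alpha<H$. For every $T>0$, we have $\Err_N\to0$ almost surely. Moreover, there is $c=c(H)>0$ such that $\sup_{t\le T}t\,|B^N_t-b_t|\le N^{-c}$ w.o.p.
\end{theorem}

In particular, for Brownian noise and every initial law, the measure-valued barrier of \cite[Theorem 1.5]{jettkant} is $\delta_{b_t}(\d x)\,\d t$.

\subsection{Fractional Noise and the Phase Transition}

Now let $(W_t)_{t\in\R}$ be a two-sided fractional Brownian motion with Hurst index $H\in(0,1)$, and put
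\[
\rho(H)=\min\Bigl\{\frac12,\frac{H}{1-H}\Bigr\}.
\]
The second term is the smaller one precisely when $H<1/3$.

\begin{theorem}\label{thm:lower}
Let $\xi$ be as in Assumption \ref{ass}, and a function of $(W_u)_{u\le0}$ and of a random variable independent of $W$. Then $\pr(\Err'_N\ge N^{-\rho(H)-\eps})\to1$ for every $\eps>0$.
\end{theorem}

We prove a matching upper bound in equilibrium. Set
\begin{equation}\label{eq:equil}
Y_t=\gamma t-W_t,\qquad S_t=\sup_{u\le t}Y_u,\qquad \xi=S_0 .
\end{equation}
Then $S-Y$ is the fractional Brownian storage process \cite{norros}. It is stationary and has all moments, so $\ev[S_t-S_0]=\gamma t$. Hence, \eqref{eq:mfl} is solved by $b_t=\gamma t$, with $\bar L=S-S_0$ and $\bar X-b=S-Y$. For $H=1/2$, this is the exponential initial law with rate $2\gamma$. Let $\sigma_t$ be the last time $u\le t$ at which $Y_u=S_u$. We shall see that $t-\sigma_t$ has a nonincreasing density $k$ with $k(x)=x^{-H+o(1)}$ as $x\to0$.

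\begin{theorem}\label{thm:main}
Let the initial condition be given by \eqref{eq:equil} and fix $T>0$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For all $H\in(0,1)$ and $\eps>0$, we have $\Err_N\le N^{-\rho(H)+\eps}$ w.o.p. Consequently, $\log\Err_N/\log N$ and $\log\Err'_N/\log N$ converge to $-\rho(H)$ in probability.
\item If $H>1/3$, then $\sqrt N(B^N-b)$ converges weakly on $C([0,T])$ to the unique continuous solution $\G$ of
\[
\int_0^tk(t-s)\,\G_s\,\d s=\M_t,\qquad t\in[0,T],
\]
where $\M$ is the continuous centred Gaussian process with the covariance of $\bar L$. The process $\G$ is centred Gaussian and H\"older continuous of every order below $(3H-1)/2$.
\end{enumerate}
\end{theorem}

Here is a heuristic for the threshold. In a time window of length $\ell$, about $N\ell^{1-H}$ particles touch the barrier, and each absorbs a push of order $\ell^H$. Their number has relative fluctuations of order $(N\ell^{1-H})^{-1/2}$. Since the total push is prescribed, the barrier compensates by a displacement of order
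\begin{equation}\label{eq:mu}
\mu(\ell)=\ell^H(N\ell^{1-H})^{-1/2}=N^{-1/2}\ell^{(3H-1)/2}.
\end{equation}
This reasoning applies down to the scale $\tau_*=N^{-1/(1-H)}$, on which only a few particles are involved. The maximum of $\mu$ over $[\tau_*,1]$ is $N^{-\rho(H)}$. It is attained at $\ell=1$ for $H>1/3$ and at $\ell=\tau_*$ for $H<1/3$.

\begin{remark}
We prove the sharp upper bound only in equilibrium. For other initial laws, Theorems \ref{thm:mfl} and \ref{thm:lower} leave a gap between the exponents. For $H\le1/3$, we identify the exponent but not a limit law.
\end{remark}

\subsection{Related Literature}

The Stefan problem was derived from the infinite Brownian Atlas model by Cabezas, Dembo, Sarantsev \& Sidoravicius \cite{cdss}. Atar \& Budhiraja \cite{ab} allowed general initial profiles by means of a measure-valued free boundary, which they showed to be a continuous trajectory when the profile dominates a multiple of Lebesgue measure. Their work and \cite{jettkant} are the closest to Theorem \ref{thm:mfl}. Equilibrium fluctuations of the infinite Brownian model were obtained by Dembo \& Tsai \cite{dt} and, for inhomogeneous profiles, by Banerjee, Budhiraja \& Rudzis \cite{bbr}. In \cite{dt}, the lowest particle converges to a fractional Brownian motion of index $1/4$, which is the value of $(3H-1)/2$ at $H=1/2$. Rank-based systems with L\'evy noise appear in \cite{shkolnikov,bs}. All of these works rely on independent increments.

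For Lipschitz mean-field drifts, Coghi, Deuschel, Friz \& Maurelli \cite{cdfm} developed a pathwise theory with general additive noise, and they proved a central limit theorem under further regularity. Galeati, L\^e \& Mayorcas \cite{glm} obtained the rate $N^{-1/2}$ for singular pair interactions and fractional noise. There, rougher noise permits more singular interactions at the same rate. Theorem \ref{thm:lower} shows that, for interaction through a barrier, roughness can destroy this rate.

We borrow several ideas. The monotonicity of reflection goes back to Tanaka \cite{tanaka}, and its use under the constraint in \eqref{eq:psr} is due to Jettkant \cite[Propositions 1.2 and 2.1]{jettkant}. The exponent $1-H$ for the probability of contact is Molchan's persistence exponent \cite{molchan}; see also \cite{agp,bcsw}. We give a short proof of the version that we need. The iteration over level sets in Section \ref{sec:map} follows De Giorgi's method, in the spirit of its nonlocal form \cite{ccv}. The smoothing estimate for subordinators uses the decomposition into small and large jumps from \cite{ssw}.

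\subsection{Main Contributions and Structure of the Paper}

Section \ref{sec:finite} shows that the Atlas particle is concave up to errors of the size of the noise. This deterministic estimate replaces the PDE theory, and it leads to Theorem \ref{thm:mfl} in Section \ref{sec:mfl}. Section \ref{sec:records} studies the records of fractional Brownian motion and proves Theorem \ref{thm:lower}.

The obstacle to the upper bound is that an error of size $K$ cannot be treated perturbatively on the time scale $K^{1/H}$, where it is as large as the noise. In Section \ref{sec:map}, we prove that an approximate solution of \eqref{eq:mfl} must be flat on this scale. In Section \ref{sec:sharp}, we carry the flatness up to macroscopic scales and deduce Theorem \ref{thm:main}.

\emph{Notation.} Averages over $i=1,\dots,N$ are denoted by $\av{\cdot}$. For a function $g$ on $[0,T]$ or $(-\infty,T]$, we write $\|g\|$ for its supremum norm and
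\[
[g]_\ell=\sup\{|g_t-g_s|:|t-s|\le\ell\}.
\]
For random or deterministic quantities, $U\prec V$ means that $U\le N^\eps V$ w.o.p.\ for every $\eps>0$. Such bounds are uniform in the parameters involved. They can therefore be imposed simultaneously for polynomially many parameter values. Constants $C$ may depend on $T$, but exponents never do.

\section{The Finite Atlas Model}\label{sec:finite}

For continuous paths $z$ and $f$ with $f_0\le z_0$, let $L^f_t=\sup_{0\le s\le t}(f_s-z_s)_+$. By Skorokhod's lemma, this is the unique continuous nondecreasing path from zero such that $z+L^f\ge f$, with equality on the support of $\d L^f$. Clearly, $\|L^f-L^g\|\le\|f-g\|$.

\begin{lemma}\label{lem:energy}
Let $D=L^f-L^g$ and $v=f-g$. Then $D\le v$ on the support of $\d L^f$ and $D\ge v$ on the support of $\d L^g$. If $\phi$ is continuous and nondecreasing with $\phi(0)=0$, then
\[
\int_0^{D_t}\phi(x)\,\d x+\int_0^t\bigl(\phi(D_s)-\phi(v_s)\bigr)\,\d L^g_s\le\int_0^t\phi(v_s)\,\d D_s ,
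\]
and both terms on the left are nonnegative.
\end{lemma}

\begin{proof}
On the support of $\d L^f$, we have $z+L^f=f$ and $z+L^g\ge g$, so $D\le v$. The other case is symmetric. By the chain rule,
\[
\int_0^{D_t}\phi(x)\,\d x=\int_0^t\phi(D)\,\d D\le\int_0^t\phi(v)\,\d L^f-\int_0^t\phi(D)\,\d L^g ,
\]
which rearranges to the claim.
\end{proof}

\begin{proposition}\label{prop:finite}
For all initial points and continuous paths $W^i$, the system \eqref{eq:psr} has a unique solution.
\end{proposition}

\begin{proof}
The system says that $\dot L_t$ lies in $\gamma N$ times the convex hull of the unit vectors $e_i$ for which $\xi_i+W^i_t+L^i_t$ is minimal. This set-valued map is bounded and upper semicontinuous with nonempty compact convex values, so the inclusion has a solution \cite[Chapter 2]{ac}. For any solution, $L^i$ is the regulator of $\xi_i+W^i$ at the barrier $B^N$. Given two solutions, we average Lemma \ref{lem:energy} with $\phi(x)=x$ over the particles. Since $\av{D}=0$, this yields $\av{D_t^2}\le0$.
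\end{proof}

The next estimate does not depend on $N$ and uses no probability.

\begin{lemma}\label{lem:modulus}
Let $0<\alpha<\alpha'<1$ and $p=2/(\alpha'-\alpha)$. Suppose that $\av{\|W\|_{\alpha'}^p}$ and $\av{L_T^2}$ are at most $R\ge1$. Then $B=B^N$ satisfies, for $0\le s<t\le T$,
\[
-CR(t-s)^\alpha\le B_t-B_s\le CR(t-s)^\alpha+8\,\frac{t-s}{t}\sup_{u\le t}|B_u-B_0| ,
\]
where $C$ depends only on $\alpha$ and $\gamma$.
\end{lemma}

\begin{proof}
Fix $t$. For $x\in(0,t]$, let $m(x)$ be the mean of $B$ over $[t-x,t]$, and put $r(x)=B_t-m(x)$. Then $r(0+)=0$ and $xr'(x)=m(x)-B_{t-x}$. Let $\omega^i$ be the oscillation of $W^i$ on $[t-x,t]$ and let $\lambda^i=L^i_t-L^i_{t-x}$. For $\d L^i$-a.e.\ $u\in[t-x,t]$, we have $X^i_u=B_u$. Since $X^i\ge B$ at the two endpoints,
\[
B_t-B_u\le\omega^i+L^i_t-L^i_u,\qquad B_u-B_{t-x}\ge-\omega^i+L^i_u-L^i_{t-x}.
\]
We integrate against $\d L^i_u$, average over $i$, and use $\av{\d L_u}=\gamma\,\d u$. This gives
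\[
\gamma x\,r(x)\le\tfrac12\av{\lambda^2}+\av{\omega\lambda},\qquad \gamma x^2r'(x)\ge\tfrac12\av{\lambda^2}-\av{\omega\lambda}.
\]
Next, $\av{\omega^2\ind_{\{\omega>x^\alpha\}}}\le x^{-(p-2)\alpha}\av{\omega^p}\le Rx^{2+2\alpha}$. By the Cauchy--Schwarz inequality, $\av{\omega\lambda}\le\gamma x\,e(x)$ with $e(x)=(1+R/\gamma)x^\alpha$. Therefore,
\begin{equation}\label{eq:concave}
xr'(x)\ge-e(x),\qquad xr'(x)\ge r(x)-2e(x).
\end{equation}
The first inequality gives $r(x)\ge-e(x)/\alpha$. As $B_t-B_{t-x}=r(x)+xr'(x)$, the lower bound follows.

The second inequality in \eqref{eq:concave} says that $(r(x)/x)'\ge-2e(x)/x^2$. Integrating over $[x,t]$, we find $r(x)\le xr(t)/t+Ce(x)$. Let $x\le t/2$. By the lower bound, $B_{t-x}$ is at least the mean of $B$ over $[t-2x,t-x]$ minus $Ce(x)$. Hence,
\[
B_t-B_{t-x}\le2r(2x)-r(x)+Ce(x)\le4xr(t)/t+Ce(x).
\]
It remains to note that $r(t)\le2\sup_{u\le t}|B_u-B_0|$. For $x>t/2$, the upper bound is trivial.
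\end{proof}

\section{The Mean-Field Limit of the Atlas Model}\label{sec:mfl}

Once $b$ is constructed, we use the notation
\begin{equation}\label{eq:hDM}
h=B^N-b,\qquad D^i=L^i-\bar L^i,\qquad M_t=\av{\bar L_t}-\gamma t=-\av{D_t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mfl}]
\textit{Uniqueness:} We argue as in \cite[Proposition 1.2]{jettkant}. Let $v$ be the difference of two solutions on $[0,T]$. Lemma \ref{lem:energy} gives $\ev[D_t^2]\le2\int_0^tv\,\d\ev[D]=0$, so the regulators agree. The same lemma shows that $v$ vanishes on the support of $\d\bar L$. Thus, $\gamma\int_0^T|v_t|\,\d t=\ev\int_0^T|v|\,\d\bar L=0$.

\textit{Existence and convergence:} For $a>0$, let $p_a=\av{\ind_{\{\xi\le a\}}}$, which tends to $\pr(\xi\le a)>0$. Averaging $B^N_t\le X^i_t$ over the particles with $\xi_i\le a$ gives
\begin{equation}\label{eq:upper}
B^N_t\le a+\frac{\av{|W_t|}+\gamma t}{p_a}.
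\end{equation}
Also, $L^i_T\le\|(B^N)_+\|+\|W^i\|$. Take $a=1$ and $\alpha<\alpha'<H$. By the strong law of large numbers, almost surely, Lemma \ref{lem:modulus} applies for all large $N$ with a deterministic constant $R$. Together with \eqref{eq:upper} and $B^N_0\to0$, it shows that $(B^N)_{N\ge1}$ is bounded and equicontinuous on $[0,T]$. For equicontinuity at zero, take $a$ small in \eqref{eq:upper}.

The maps $f\mapsto\av{\sup_{s\le t}(f_s-\xi-W_s)_+}$ are $1$-Lipschitz. By separability, they almost surely converge to their expectations for all $f\in C([0,T])$ and $t\le T$ at once. Hence, every limit point of $(B^N)$ solves \eqref{eq:mfl} on $[0,T]$. By uniqueness, the whole sequence converges to a deterministic $b$, which inherits the estimate of Lemma \ref{lem:modulus}.

\textit{Rate:} By Assumption \ref{ass} and \eqref{eq:upper}, we have $L^i_T+\bar L^i_T\prec1$, and Lemma \ref{lem:modulus} applies with $R\prec1$. So $\|h\|\prec1$, and the oscillation of $h$ on $[t-x,t]$ is $\prec x^H+x/t$ for $x\ge1/N$. Rosenthal's inequality on a grid of mesh $N^{-1/2}$ and the monotonicity of $\av{\bar L}$ give $\|M\|\prec N^{-1/2}$.

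Partition $[0,T]$ into intervals of length $x=N^{-1/4}$. On each of them, the total variation of $M$ is at most $2\gamma x+2\|M\|\prec x$. We use Lemma \ref{lem:energy} and freeze $h$ on each interval to get
\[
\sup_{t\le T}\av{D_t^2}\le2\sup_{t\le T}\Bigl|\int_0^th\,\d M\Bigr|\prec\frac{\|M\|}{x}+\sum_{n\le1+T/x}\Bigl(x^H+\frac1n\Bigr)x\prec N^{-H/4}.
\]
Now let $x=N^{-H/8}\le t$. If $\bar L^i$ grows in $[t-x,t]$, then $D^i_t\ge\min_{[t-x,t]}h$. Indeed, $D^i\ge h$ at the last time of growth, and $D^i$ is nondecreasing afterwards. Likewise, $D^i_t\le\max_{[t-x,t]}h$ if $L^i$ grows in $[t-x,t]$. Each of the two groups receives an average push of at least $\gamma x/2$ per particle of the whole system, w.o.p., so it makes up a proportion $\succ x$ of the particles. Thus,
\[
|h_t|\prec x^H+x/t+(N^{-H/4}/x)^{1/2}.
\]
Together with $\|h\|\prec1$ for $t<x$, this gives $\sup_{t\le T}t|h_t|\prec N^{-H^2/16}$.
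\end{proof}

\section{Records of Fractional Brownian Motion}\label{sec:records}

From now on, $W$ is a two-sided fractional Brownian motion. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and define the \emph{steps}
\[
\vartheta_{a,x}(u)=x^H\vartheta\bigl((u-a)/x\bigr).
\]
By the spectral representation of $W$, the squared Cameron--Martin norm of $\vartheta_{a,x}-\vartheta_{a,x}(0)$ is a constant multiple of $\int|\widehat{\vartheta'}(\omega)|^2|\omega|^{2H-1}\,\d\omega$. This is finite and does not depend on $a$ or $x$. Let $g$ be a combination of at most two steps with bounded coefficients, and let $E$ be a measurable set of paths that is invariant under the addition of constants. The Cameron--Martin theorem and H\"older's inequality give
\begin{equation}\label{eq:cm}
\pr(W+g\in E)\le C_\eps\,\pr(W\in E)^{1-\eps}\qquad\text{for all }\eps\in(0,1).
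\end{equation}
The same holds for $Y$ in place of $W$, and if $E$ also depends on an independent random variable.

\subsection{The Lower Bound}

\begin{lemma}\label{lem:contact}
Let $\xi$ depend only on $(W_u)_{u\le0}$ and an independent random variable, and let $b$ solve \eqref{eq:mfl}. For $0<x\le s\wedge1$, the probability that $\bar X$ touches $b$ during $[s,s+x]$ is at most $C_\eps x^{1-H-\eps}$.
\end{lemma}

\begin{proof}
Replacing $W$ by $W-\vartheta_{s-x,x}$ changes neither $\xi$ nor $\bar L_{s-x}$. If the original path touches $b$ during $[s,s+x]$, then the new one satisfies $\bar L_{s+x}-\bar L_{s-x}\ge x^H$. By Markov's inequality, $W$ itself satisfies this with probability at most $2\gamma x^{1-H}$. Now apply \eqref{eq:cm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $\Err'_N\ge|M_T|$, and $\sqrt NM_T$ is asymptotically normal. The variance is positive, since $\bar L_T\ge b_T-\xi-W_T$ and $W_T$ is a nondegenerate Gaussian variable given $(W_u)_{u\le0}$. This proves the bound $N^{-1/2-\eps}$.

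Next, divide $[0,T]$ into intervals of equal length $x$. By Lemma \ref{lem:contact}, the expected number of them on which $\bar L$ grows is at most $Cx^{-H-\eps}$. Let $E$ be the event that $\bar L$ grows by at least $x^{H+2\eps}$ on one of them. Then
\[
\gamma T=\ev[\bar L_T]\le Cx^\eps+\ev[\bar L_T^2]^{1/2}\,\pr(E)^{1/2},
\]
so $\pr(E)$ is bounded away from zero as $x\to0$. Hence, w.o.p., $E$ occurs for some particle $i$. On the other hand, $L^i$ is $\gamma N$-Lipschitz. Choose $x$ of order $N^{-1/(1-H-2\eps)}$ with $\gamma Nx\le x^{H+2\eps}/2$. Then $\Err'_N\ge x^{H+2\eps}/4$. Since $\eps$ is arbitrary, this proves the bound with exponent $H/(1-H)$.
\end{proof}

\subsection{The Stationary Record Set}

For the rest of the paper, we are in the setting \eqref{eq:equil}. A \emph{record} is a time $u$ with $Y_u=S_u$. The records form a stationary closed set. Let $F(x)=\pr(t-\sigma_t\le x)$ be the probability that a closed interval of length $x$ contains a record.

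\begin{lemma}\label{lem:F}
The function $F$ is concave, $F(x)=x^{1-H+o(1)}$ as $x\to0$, and its right derivative $k$ satisfies $k(x)=x^{-H+o(1)}$. Moreover, zero lies in the support of $\xi$.
\end{lemma}

\begin{proof}
The increment $F(x+y)-F(x)$ is the probability of a record in $[0,y)$ and none in $[y,y+x]$. This is nonincreasing in $x$, so $F$ is concave. The upper bound on $F$ is Lemma \ref{lem:contact}. For the lower bound, note that $\|\bar L_x\|_{L^p}\le C_px^H$ for $x\le1$, so
\[
\gamma x=\ev[\bar L_x]\le C_px^HF(x)^{1-1/p}
\]
for all $p$. The estimate for $k$ follows from
\[
\bigl(F(x^{1-\eps})-F(x)\bigr)/x^{1-\eps}\le k(x)\le F(x)/x .
\]
Finally, if there is a record in $[-x,0]$, then $\xi$ is at most the oscillation of $Y$ on that interval. So $\pr(\xi\le x^{H/2})\ge F(x)/2$ for small $x$.
\end{proof}

All lengths and heights chosen below lie between $N^{-C}$ and $N^C$. In this range, $F(x)\prec x^{1-H}$, and $F(x)\succ x^{1-H}$ if $x\le1$. Also, \eqref{eq:cm} gives $\pr(Y+g\in E)\prec\pr(Y\in E)+N^{-q}$ for all $q$.

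For a window $[t-\ell,t]$ with $\ell\le1$, and for $\Lambda\ge1$, define
\[
\sA=\Bigl\{\sup_{[t-\ell,t]}Y\ge S_{t-\ell}-4\ell^H\Bigr\},\qquad \sO=\bigl\{S_{t-\Lambda\ell}\ge S_{t-\ell}-4\ell^H\bigr\}.
\]
On $\sA$, the path comes close to a record in the window. On $\sO$, it was close to the current maximum a long time ago. We also need the gap
\[
\Gamma_t(x)=S_t-\sup\{Y_u:u\le t,\ |u-\sigma_t|\ge x\}.
\]

\begin{lemma}\label{lem:events}
We have $\pr(\sA)\prec\ell^{1-H}$ and $\pr(\sA\cap\sO)\prec\Lambda^{-H}\ell^{1-H}$. If $y\le x^H\le1$, then
\[
\pr\bigl(\Gamma_t(x)\le y,\ t-\sigma_t\le z\bigr)\prec yx^{-H}z^{1-H}.
\]
\end{lemma}

\begin{proof}
On $\sA$, the path $Y+5\vartheta_{t-2\ell,\ell}$ has a record in $(t-2\ell,t]$. So $\pr(\sA)\prec F(2\ell)$.

For the second bound, we may assume that $\Lambda\ge8$. On $\sA\cap\sO$, the path
\[
Y-5\vartheta_{t-\Lambda\ell,\ell}+10\vartheta_{t-2\ell,\ell}
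\]
has a record in $(t-2\ell,t]$ and none in $[t-(\Lambda-1)\ell,t-2\ell]$. By stationarity and concavity, the probability that $Y$ has this property is
\[
F((\Lambda-1)\ell)-F((\Lambda-3)\ell)\le\frac{2F((\Lambda-3)\ell)}{\Lambda-3}\prec\Lambda^{-H}\ell^{1-H}.
\]

For the last bound, partition $[t-z,t]$ into intervals $J$ of length at most $x/4$. Let $g$ be a constant multiple of a difference of two steps, chosen so that $0\le g\le x^H$, $g=x^H$ on $J$, and $g=0$ at distance more than $x/4$ from $J$. If $\sigma_t\in J$ and $a\ge0$, then adding $ag$ to $Y$ preserves $\sigma_t$ and increases $\Gamma_t(x)$ by exactly $ax^H$. The events
\[
E_j=\{\sigma_t\in J,\ 2jy\le\Gamma_t(x)\le(2j+1)y\},\qquad 0\le j\le x^H/y,
\]
are disjoint, and adding $2jyx^{-H}g$ maps $E_0$ into $E_j$. Thus, $\pr(E_0)\prec\pr(E_j)+N^{-q}$. Averaging over $j$ gives $\pr(E_0)\prec yx^{-H}\pr(\sigma_t\in J)+N^{-q}$. Now sum over $J$.
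\end{proof}

\subsection{Inversion of the Volterra Operator}

Let $\nu$ be the measure on $(0,\infty)$ with $\nu((x,\infty))=k(x)$. Let $(P_a)_{a\ge0}$ be the marginals of the driftless subordinator with L\'evy measure $\nu$, and let $G=\int_0^\infty P_a\,\d a$ be its potential measure, which is locally finite. The Laplace exponent is $\lambda\int_0^\infty e^{-\lambda x}k(x)\,\d x$, so $G*k=1$ a.e.\ on $(0,\infty)$. For bounded functions $g$ vanishing on $(-\infty,0)$, define
\[
\Delta_\ell g_t=g_t-g_{t-\ell},\qquad \Pi_\ell g_t=\frac1\ell\int_{t-\ell}^tg_s\,\d s,\qquad \I_\ell g=\frac1\ell\,G*\Delta_\ell g .
\]
Then $\I_\ell(k*g)=k*\I_\ell g=\Pi_\ell g$.

\begin{lemma}\label{lem:inverse}
We have $\|\I_1g\|\le C[g]_1$ and $\|\I_\ell g-\I_{2\ell}g\|\le C_\eps\ell^{H-1-\eps}[g]_\ell$ for $\ell\le1$.
\end{lemma}

\begin{proof}
The first bound is clear. Since $\Delta_{2\ell}=2\Delta_\ell-\Delta_\ell^2$, we have
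\[
\I_\ell g-\I_{2\ell}g=(2\ell)^{-1}\,\Delta_\ell G*\Delta_\ell g .
\]
So it suffices to show that the signed measure $\Delta_\ell G$ has variation at most $C_\eps\ell^{H-\eps}$ on $[0,T]$.

By Lemma \ref{lem:F}, the positive function $V(x)=\int_{(0,x]}y^2\,\nu(\d y)$ equals $x^{2-H+o(1)}$ as $x\to0$. Let $a\le1$ and $u=a^{1/H}$. Let $Q$ be the law of the compensated sum of the jumps of size at most $u$ up to time $a$. For $|\omega|\ge1/u$, we have $|\hat Q(\omega)|\le\exp(-a\omega^2V(1/|\omega|)/3)$. With $\Omega=u^{-H/(H-\eps)}$, it follows that, for all $\omega$,
\[
|\hat Q(\omega)|\le C_\eps e^{-c_\eps(|\omega|/\Omega)^{H-\eps}},\qquad |\hat Q'(\omega)|\le aV(u)|\omega||\hat Q(\omega)|\le C_\eps u^{2-\eps}|\omega||\hat Q(\omega)| .
\]
So $Q$ has a smooth density. Carlson's inequality $\|\varphi\|_{L^1}^2\le C\|\hat\varphi\|_{L^2}\|\hat\varphi'\|_{L^2}$ bounds the squared $L^1$ norm of its derivative by $C_\eps(\Omega^2+u^{2-\eps}\Omega^4)$. Since $Q$ is a convolution factor of $P_a$, we obtain, after renaming $\eps$,
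\[
\|\Delta_\ell P_a\|_{\mathrm{TV}}\le\min\{2,\,C_\eps\ell a^{-1/H-\eps}\}.
\]
The claim now follows from $G=\int_0^1P_a\,\d a+P_1*G$.
\end{proof}

\section{Analysis of the Barrier Map}\label{sec:map}

For a bounded measurable function $f$ on $(-\infty,T]$, put
\[
S^f_t=\sup_{u\le t}(Y_u+f_u),\qquad \Psi_t(f)=\ev[S^f_t-S_t].
\]
If $f$ vanishes at negative times, then $\Psi(f)$ is the excess push required by the barrier $b+f$. Everything in this section is deterministic.

For $t-\ell\le s\le t$, let $\delta(f)=(S^f_t-S^f_s)-(S_t-S_s)$. Suppose that $\|f\|\le2\ell^H$. Off $\sA$, the process $S^f$ is constant on $[t-\ell,t]$. Off $\sO$, its values there do not depend on $f$ before time $t-\Lambda\ell$. Therefore, if also $\|g\|\le2\ell^H$,
\begin{equation}\label{eq:local}
|\delta(f)-\delta(g)|\le2\sup_{(t-\Lambda\ell,t]}|f-g|\;\ind_{\sA}+2\|f-g\|\,\ind_{\sA\cap\sO}.
\end{equation}

\subsection{Linearisation}

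\begin{lemma}\label{lem:linear}
Let $x,\ell\le1$, $\beta\le1/2$, and $\|f\|\le K\le\min\{\ell^H,\beta x^H\}$. Let $o(u)$ be the oscillation of $f$ on $[u-x,u+x]\cap(-\infty,T]$. If the mean of $o$ over every interval of length $\ell$ is $\prec\beta K$, then
\[
[\Psi(f)-k*f]_\ell\prec\beta^{H(1-H)}K\ell^{1-H}.
\]
\end{lemma}

\begin{proof}
Let $r_t=S^f_t-S_t-f_{\sigma_t}$, so that $\Psi_t(f)-(k*f)_t=\ev[r_t]$. We have
\[
0\le r_t\le2K,\qquad r_t\le o(\sigma_t)+2K\ind_{\{\Gamma_t(x)\le2K\}} .
\]
Off $\sA$, the process $r$ is constant on $[t-\ell,t]$. Off $\sO$, we have $s-\sigma_s\le\Lambda\ell$ for all $s$ in this window. By Lemma \ref{lem:events},
\[
[\Psi(f)-k*f]_\ell\prec K\Lambda^{-H}\ell^{1-H}+K\beta(\Lambda\ell)^{1-H}+\sup_{s\le T}\int_0^{\Lambda\ell}k(u)\,o(s-u)\,\d u .
\]
Here $k$ is nonincreasing, $o\le2K$, and $\int_0^{\Lambda\ell}o(s-u)\,\d u\prec\beta K\Lambda\ell$. So the last term is $\prec KF(\beta\Lambda\ell)\prec K(\beta\Lambda\ell)^{1-H}$. Choose $\Lambda=\beta^{-(1-H)}$.
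\end{proof}

\subsection{Flatness of Approximate Solutions}

Fix $\kappa>0$. In this subsection, $N^\kappa\tau_*\le\tau\le N^{-\kappa}$ and $K=\tau^H$. We consider continuous functions $f$ on $(-\infty,T]$ that vanish on $(-\infty,0]$ and satisfy
\begin{equation}\label{eq:approx}
\|f\|\le K,\qquad [f]_x\prec x^H\ \text{ for }x\ge\tau_*,\qquad [\Psi(f)]_\tau\le N^{-\kappa}\tau .
\end{equation}
The second condition allows $f$ to oscillate by its full size $K$ on the scale $\tau$. We show that the third condition rules this out.

\begin{proposition}\label{prop:flat}
There is $c=c(\kappa,H)>0$ such that, for large $N$, \eqref{eq:approx} implies $|f_t-f_s|\le N^{-c}K$ whenever $s,t\le T-1$ and $|t-s|\le N^c\tau$.
\end{proposition}

We call the intervals $[j\tau,(j+1)\tau]$, $j\in\Z$, \emph{cells}. For a function $w$ and an interval $J$, let $\Num(w,J)$ be the number of cells that meet $J$ and on which $w$ is not identically zero. A \emph{$\Lambda$-drop} of $w$ is an interval $[s,s']$ with $s'-s\le\Lambda\tau$ and $w_s-w_{s'}\ge K/\Lambda$. Set $c_1=H^2/2$ and $C_1=7+4/H$.

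\begin{lemma}\label{lem:drops}
Assume \eqref{eq:approx}. Let $w=\phi(f-a)$, where $|a|\le K$ and $\phi(z)$ is either $\max\{z,0\}$ or $\min\{z,0\}$. Let $n$ and $\Lambda$ be at least a fixed positive power of $N$, with $n\le N^\kappa$ and $\Lambda^{2/H}\le N^\kappa$. Let $J\subset(-\infty,T]$ be a compact interval, and let $J'$ be its extension to the left by $2n\tau$. Then the number of $\Lambda$-drops of $w$ in $J$ with disjoint interiors is
\[
\prec\Lambda^{C_1}n^{-c_1}\Num(w,J').
\]
\end{lemma}

\begin{proof}
Let $s_0$ be one of the $\lfloor n\rfloor$ largest points of $\tau\Z$ below $\min J-\tau$. Let $\varrho$ vanish before $s_0-\tau$, equal one after $s_0$, and be linear in between. Put $v=\varrho\,(f-a)$, so that $\phi(v)=\varrho w$, and let $D=S^v-S$. We apply Lemma \ref{lem:energy} to the path $S_{s_0-\tau}-Y$ and the barriers $v$ and $0$, from time $s_0-\tau$ to time $t_1=\max J$. Taking expectations gives
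\begin{equation}\label{eq:cacc}
\ev\int_{s_0-\tau}^{t_1}\bigl(\phi(D_s)-\phi(v_s)\bigr)\,\d S_s\le\int_{s_0-\tau}^{t_1}\varrho w\,\d\Psi(v),
\end{equation}
with a nonnegative integrand on the left.

\textit{Upper bound for the right-hand side:} Consider the cell that ends at $s_0+j\tau$, where $j\ge0$. The functions $v$ and $f-a$ are bounded by $2\tau^H$ and agree after $s_0$, and $\Psi(f-a)=\Psi(f)-a$. By \eqref{eq:local}, Lemma \ref{lem:events}, and \eqref{eq:approx}, the oscillation of $\Psi(v)$ on this cell is $\prec e_j\tau$, where
\[
e_j=\min\{1,\,N^{-\kappa}+(1+j)^{-H}\}.
\]
Since $\Psi_t(v)+\gamma t$ is nondecreasing, the total variation of $\Psi(v)$ on the cell is $\prec\tau$. We freeze $\varrho w$ on subintervals of length $z\tau$, where $z=e_j^{1/2}$, so that $z\tau\ge\tau_*$. The cell then contributes
\[
\prec K\tau(e_j/z+z^H)\prec K\tau e_j^{H/2},
\]
and it contributes nothing if $w$ vanishes on it. For a fixed cell, different choices of $s_0$ give different values of $j$, so the average of its factor $e_j^{H/2}$ over these choices is at most $Cn^{-c_1}$. Hence, for some $s_0$, the right-hand side of \eqref{eq:cacc} is $\prec K\tau n^{-c_1}\Num(w,J')$.

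\textit{The measure of lags:} Set
\[
x_2=\tau\Lambda^{-2/H},\qquad x=x_2/\Lambda,\qquad x_1=x/\Lambda,\qquad y=\frac{Kx_1}{4\Lambda^2\tau}\le x^H .
\]
Let $T_l$ be the first time at which $Y$ reaches the level $l$, and let $\Theta_s=s-T_{S_s-y}$. By stationarity, there is a measure $\pi$ such that
\[
\ev\int\varphi(s,\Theta_s)\,\d S_s=\iint\varphi(s,\theta)\,\pi(\d\theta)\,\d s
\]
for all measurable $\varphi\ge0$. We claim that
\begin{equation}\label{eq:palm}
m(z):=\int(\theta\wedge z)\,\pi(\d\theta)=\ev[y\wedge\bar L_z]\qquad\text{for }z>0 .
\end{equation}
To see this, consider the pairs $(l,t)$ with $T_{l-y}\le t<T_l\le t+z$. For fixed $l$, the set of such $t$ has measure $(T_l-T_{l-y})\wedge z$. For fixed $t$, the set of such $l$ has measure $y\wedge(S_{t+z}-S_t)$. By stationarity, the expected measure of the pairs with $T_l\in[0,1]$ equals that of the pairs with $t\in[0,1]$. This is \eqref{eq:palm}.

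It follows that $m(z)\le yF(z)\prec yz^{1-H}$. Since $\bar L_x\prec x^H$, $\ev[\bar L_x]=\gamma x$, and $y\le x^H$, we also have $m(x)\succ yx^{1-H}$. Now,
\[
x\,\pi((x_1,x_2])\ge m(x)-m(x_1)-\frac{x}{x_2}\,m(x_2).
\]
The last two terms are $\prec(\Lambda^{H-1}+\Lambda^{-H})yx^{1-H}$, which is negligible. Thus, $\pi((x_1,x_2])\succ yx^{-H}\ge y/K$.

\textit{Lower bound for the left-hand side:} At a record $s$, we have $Y_{s-\Theta_s}=S_s-y$, so $D_s\ge v_{s-\Theta_s}-y$. As $\phi$ is nondecreasing and $1$-Lipschitz, the left-hand side of \eqref{eq:cacc} is at least
\[
\int_{(x_1,x_2]}\int_J(w_{u-\theta}-w_u-y)_+\,\d u\,\pi(\d\theta).
\]
By \eqref{eq:approx}, $[w]_{x_2}\le K/(4\Lambda)$ for large $N$. So for a $\Lambda$-drop $[s,s']$ and $\theta\in(x_1,x_2]$,
\[
\int_s^{s'}(w_{u-\theta}-w_u-y)\,\d u=\int_{s-\theta}^sw_u\,\d u-\int_{s'-\theta}^{s'}w_u\,\d u-y(s'-s)\ge\frac{\theta K}{2\Lambda}-y\Lambda\tau\ge\frac{x_1K}{4\Lambda}.
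\]
Each drop therefore contributes $\succ yx_1/\Lambda=K\tau\Lambda^{-C_1}/4$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Set $n_2=N^{\kappa/4}$ and $n_1=n_2^{c_1/(2C_1+2)}$.

\textit{Oscillations are rare:} Let $n_1\le n\le N^{\kappa/2}$, and put
\[
\Lambda=n^{c_1/(C_1+1)},\qquad \beta=\Lambda^{-H/4},\qquad x=\Lambda^{1/4}\tau ,
\]
so that $K=\beta x^H$. By Lemma \ref{lem:drops} for $w=f+K$, an interval of length $3n\tau$ contains $\prec n/\Lambda$ disjoint $\Lambda$-drops of $f$. Divide $[-K,K]$ into $O(1/\beta)$ strips of height $\beta K$. A downcrossing of a strip is either a $\Lambda$-drop or lasts longer than $\Lambda\tau$. Upcrossings and downcrossings alternate. So in such an interval, $f$ makes $\prec n/(\Lambda\beta)$ disjoint crossings of strips.

Let $o$ be as in Lemma \ref{lem:linear}. If $o(u)>2\beta K$, then $[u-x,u+x]$ contains a crossing. Within an interval of length $n\tau$, the set of such $u$ therefore has measure $\prec xn/(\Lambda\beta)\le\beta n\tau$. Hence, the mean of $o$ over this interval is $\prec\beta K$. Lemma \ref{lem:linear} yields
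\[
[\Psi(f)-k*f]_{n\tau}\prec n^{-c_2}K(n\tau)^{1-H}
\]
for some $c_2=c_2(H)\in(0,1)$.

\textit{Local means are nearly constant:} For the same range of $n$, \eqref{eq:approx} gives
\[
[\Psi(f)]_{n\tau}\le2nN^{-\kappa}\tau\le2n^{-1}K(n\tau)^{1-H}.
\]
So $[k*f]_{n\tau}\prec n^{-c_2}K(n\tau)^{1-H}$, and Lemma \ref{lem:inverse} gives $\|\Pi_{n\tau}f-\Pi_{2n\tau}f\|\prec n^{-c_2}K$. Summing over $n=n_1,2n_1,4n_1,\dots$, we obtain
\[
\|\Pi_{n_1\tau}f-\Pi_{n_3\tau}f\|\prec n_1^{-c_2}K
\]
for some $n_3\in(N^{\kappa/2}/2,N^{\kappa/2}]$.

Fix $t_0\le T-1$, put $j_*=\lceil2/c_1\rceil+2$, and define
\[
J_j=\{t:|t-t_0|\le(3(j_*-j)+1)n_2\tau\},\qquad 0\le j\le j_* .
\]
These intervals lie in $(-\infty,T]$ for large $N$. Let $a=\Pi_{n_3\tau}f_{t_0}$ and redefine $\beta=n_1^{-c_2/2}$. The function $\Pi_{n_3\tau}f$ is Lipschitz with constant $2K/(n_3\tau)$, so $|\Pi_{n_1\tau}f-a|\le\beta K$ on $J_0$. In particular, every subinterval of $J_0$ of length $n_1\tau$ contains a point at which $|f-a|\le\beta K$.

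\textit{There are no spikes:} For $1\le j\le j_*$, let $w^j=(f-a-j\beta K)_+$ and $\Num_j=\Num(w^j,J_j)$. Suppose that $w^{j+1}>0$ at a point of a cell meeting $J_{j+1}$. Then $w^j\ge\beta K\ge K/n_1$ at that point, and $w^j$ vanishes at most $n_1\tau$ later. Thus, $w^j$ has at least $\Num_{j+1}/(Cn_1)$ disjoint $n_1$-drops within distance $n_2\tau$ of $J_{j+1}$. Lemma \ref{lem:drops} with $\Lambda=n_1$ and $n=n_2$ gives
\[
\Num_{j+1}\prec n_1^{C_1+1}n_2^{-c_1}\Num_j=n_2^{-c_1/2}\Num_j .
\]
(If $a+j\beta K>K$, then $w^j=0$ and there is nothing to prove.) Since $\Num_1\le Cn_2$, we conclude that $\Num_{j_*}<1$ for large $N$. So $f\le a+j_*\beta K$ on $J_{j_*}$.

The same argument applies to $w^j=\min\{f-a+j\beta K,0\}$, except that the drop now precedes the given point. Hence, $|f-a|\le j_*\beta K$ on $[t_0-n_2\tau,t_0+n_2\tau]$, which proves the proposition.
\end{proof}

\section{The Sharp Rate and the Central Limit Theorem}\label{sec:sharp}

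We return to the particle system and the notation \eqref{eq:hDM}. Extend $h$ and $M$ by zero to negative times. For the path $Y^i$ of the $i$th particle, the regulator $L^i_t$ is the corresponding copy of $S^h_t-S_0$. The constraint in \eqref{eq:psr} thus reads
\begin{equation}\label{eq:exact}
\av{S^h_t-S_t}=-M_t .
\end{equation}
To remove the jump of $h$ at zero, let $f_t=h_t-h_0$ for $t\ge0$ and $f_t=0$ for $t<0$. By $\Psi(f)$ we mean the deterministic map $\Psi$ evaluated at the random function $f$. Recall $\mu$ from \eqref{eq:mu}.

\begin{lemma}\label{lem:apriori}
For $p\ge2$, $\eps>0$, and $\ell\in[\tau_*,1]$, we have
\begin{equation}\label{eq:M}
\bigl\|[M]_\ell\bigr\|_{L^p}\le C_{p,\eps}\,\mu(\ell)\,\ell^{1-H-\eps}.
\end{equation}
Moreover, $h_0\prec\tau_*^H$, $[f]_x\prec x^H$ for $x\ge\tau_*$, and $\|f\|\le N^{-c}$ w.o.p.\ for some $c=c(H)>0$.
\end{lemma}

\begin{proof}
Splitting according to whether $\bar L_x\le x^{H-\eps}$, and using $\ev[\bar L_x]=\gamma x$, we find $\ev[\bar L_x^p]\le Cx^{1+(p-1)(H-\eps)}$ for $x\le1$. If $x\ge\tau_*/2$, then $Nx^{1-H}\ge1/2$, and Rosenthal's inequality gives
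\[
\|M_{t+x}-M_t\|_{L^p}\le CN^{-1/2}x^{(1+H)/2-\eps}.
\]
On an interval $I$, the oscillation of $M$ exceeds the modulus of its increment by at most $2\gamma|I|$, and $\tau_*=N^{-1/2}\tau_*^{(1+H)/2}$. Dyadic chaining from scale $\ell$ down to scale $\tau_*$, with $p$ large, now gives \eqref{eq:M}.

Let $\tau_*\le t\le N^{-\eps}$ and $x=N^\eps t$. W.o.p., at least $NF(x)/2$ of the paths $Y^i$ have a record in $[-x,0]$, and these satisfy $\xi_i\prec x^H$. Averaging $B^N_u\le X^i_u$ over them, we get
\[
\sup_{u\le t}(B^N_u)_+\prec x^H+t/F(x)\prec x^H .
\]
Also, $B^N_u\ge\min_iW^i_u$ and $\|B^N\|\prec1$. As $\eps$ is arbitrary, $\sup_{u\le t}|B^N_u|\prec t^H$ for $t\in[\tau_*,T]$. This gives the bound on $h_0$ and, through Lemma \ref{lem:modulus}, the bound on $[f]_x$. Finally, combine $|h_t|\prec(t+\tau_*)^H$ with the rate in Theorem \ref{thm:mfl}.
\end{proof}

The barrier depends on all the particles, so replacing the average in \eqref{eq:exact} by an expectation requires a uniform law of large numbers.

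\begin{lemma}\label{lem:lln}
Let $x\le\ell\le1$, $\beta\le1$, and $K\le\ell^H$ be deterministic, with
\[
\beta^{-2-1/H}\,\ell/x\le N\ell^{1-H}.
\]
Suppose that $\|f\|\le K$, $h_0\le K$, and $[f]_x\le\beta K$ w.o.p. Then
\[
[\Psi(f)+M]_\ell\prec(\beta K+\tau_*^H)\,\ell^{1-H}.
\]
\end{lemma}

\begin{proof}
Each $L^i$ is $\gamma N$-Lipschitz, so $f$, $\Psi(f)$, and $M$ are w.o.p.\ H\"older continuous with constants polynomial in $N$. It therefore suffices to consider increments between times $s\le t\le s+\ell$ in a grid of mesh $N^{-C}$.

Let $\Lambda=\beta^{-1/H}$. Consider the functions $g$ that vanish outside $(t-\Lambda\ell,t]$, are piecewise constant there on a fixed partition of mesh $x$, and take values in $\beta K\Z\cap[-K,K]$. The logarithm of their number is $\prec\Lambda\ell/x\le\beta^2N\ell^{1-H}$. By \eqref{eq:local}, $|\delta(g)|\le4K\ind_\sA$. Bernstein's inequality, Lemma \ref{lem:events}, and a union bound show that, simultaneously for all $s$, $t$, and $g$,
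\[
\bigl|\av{\delta(g)}-\ev[\delta(g)]\bigr|\prec\beta K\ell^{1-H},\qquad \av{\ind_\sA}\prec\ell^{1-H},\qquad \av{\ind_{\sA\cap\sO}}\prec\beta\ell^{1-H}.
\]
One of these $g$ is within $2\beta K$ of $f$ on $(t-\Lambda\ell,t]$, and hence within $2\beta K+h_0$ of $h$. By \eqref{eq:local}, replacing $g$ by $f$ in the expectation, and by $h$ in the average, costs $\prec(\beta K+\tau_*^H)\ell^{1-H}$. The claim follows from \eqref{eq:exact}.
\end{proof}

The next proposition improves any polynomial bound on the error, until the contribution of $M$ takes over. A number is \emph{dyadic} if it is an integer power of two.

\begin{proposition}\label{prop:improve}
Let $\kappa>0$ and $\eta=\kappa(1-H)/2$, and let $\ell_0\in[N^{-\eta},2N^{-\eta})$ be dyadic. There is $c=c(\kappa,H)>0$ with the following property. Suppose that $K\ge N^{-1/2}$, that $\tau=K^{1/H}$ lies in $[N^\kappa\tau_*,N^{-\kappa}]$, and that for every $T$ we have $\|f\|\le K$ w.o.p. Then, for every $T$,
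\[
\|f+\I_{\ell_0}M\|\le N^{-c}K\qquad\text{w.o.p.}
\]
\end{proposition}

\begin{proof}
The exponent $c>0$ below depends only on $\kappa$ and $H$, and it decreases a bounded number of times. All estimates hold w.o.p. We will use that $N\ell^{1-H}\ge N^{2\eta}$ for $\ell\ge\tau$, and that $\tau_*^H\le N^{-\kappa H}K$.

\textit{The first scale:} We apply Lemma \ref{lem:lln} with $\ell=\tau$, with $\beta$ given by $\beta^{-2-3/H}=N^{2\eta}$, and with $x=\tau\beta^{2/H}$. This is possible because $x\ge\tau_*$, so that $[f]_x\prec\beta^2K$ by Lemma \ref{lem:apriori}. By \eqref{eq:M}, $[M]_\tau\prec N^{-\eta}\tau$. Hence, $[\Psi(f)]_\tau\le N^{-c}\tau$. So \eqref{eq:approx} holds on $(-\infty,T+1]$ with a smaller value of $\kappa$. Proposition \ref{prop:flat} provides a dyadic $x\le\ell_0$ such that
\begin{equation}\label{eq:good}
x\ge N^c\tau\qquad\text{and}\qquad[f]_x\le N^{-c}K .
\end{equation}

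\textit{Passing to larger scales:} Suppose that \eqref{eq:good} holds for a dyadic $x\le\ell_0$. For $x\le\ell\le\min\{xN^\eta,1\}$, Lemmas \ref{lem:linear} and \ref{lem:lln} both apply, with $\beta$ a sufficiently small negative power of $N$. Together they give
\begin{equation}\label{eq:lin}
[k*f+M]_\ell\le N^{-c}K\ell^{1-H}.
\end{equation}
If $H\le1/3$, then $\mu(\ell)\le\mu(\tau_*)=\tau_*^H$ for $\ell\ge\tau_*$. If $H>1/3$, then $\mu(\ell)\le K\ell^{(3H-1)/2}$. In either case, \eqref{eq:M} gives $[M]_\ell\le N^{-c}K\ell^{1-H}$ for $\tau\le\ell\le2N^{-\eta/2}$.

Let $x'$ be the largest dyadic number not exceeding $xN^{\eta/2}$. We have shown that $[k*f]_\ell\le N^{-c}K\ell^{1-H}$ for $\ell\in[x,x']$. Summing Lemma \ref{lem:inverse} over the dyadic scales in this range yields
\[
\|f-\Pi_{x'}f\|\le[f]_x+\|\I_x(k*f)-\I_{x'}(k*f)\|\le N^{-c}K .
\]
Since $\Pi_{x'}f$ is Lipschitz with constant $2K/x'$, we obtain $[f]_{xN^{\eta/4}}\le N^{-c}K$. So \eqref{eq:good} holds, with a smaller $c$, for the largest dyadic number not exceeding $\min\{xN^{\eta/4},\ell_0\}$.

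\textit{Conclusion:} After a number of steps that is bounded in terms of $\kappa$ and $H$, \eqref{eq:good} holds for $x=\ell_0$. Then \eqref{eq:lin} holds for all dyadic $\ell\in[\ell_0,1]$, and Lemma \ref{lem:inverse} gives
\[
\|f+\I_{\ell_0}M\|\le[f]_{\ell_0}+\|\I_{\ell_0}(k*f+M)\|\le N^{-c}K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{The sharp rate:} Write $\rho=\rho(H)$. Let $\eps>0$ be small and put $K_*=N^{-\rho+\eps}$. Choose $\kappa>0$ so small that
\[
N^\kappa\tau_*\le K_*^{1/H}\le N^{-\kappa}\qquad\text{and}\qquad\|f\|\le N^{-\kappa H}\ \text{ w.o.p.}
\]
This is possible by Lemma \ref{lem:apriori}. If $H>1/3$, then $\tau_*^H$ is polynomially smaller than $N^{-1/2}$, so $\kappa$ can be chosen independently of $\eps$. By Lemma \ref{lem:inverse} and \eqref{eq:M},
\[
\|\I_{\ell_0}M\|\prec\max_{\tau_*\le\ell\le1}\mu(\ell)=N^{-\rho}.
\]
Hence, Proposition \ref{prop:improve} turns a bound $\|f\|\le K$ with $K\in[K_*,N^{-\kappa H}]$ into the bound $\|f\|\le\max\{N^{-c/2}K,K_*\}$. After finitely many iterations, $\|f\|\le K_*$ w.o.p. Since $h_0\prec\tau_*^H\le N^{-\rho}$, we get $\Err_N\prec N^{-\rho}$. Together with Theorem \ref{thm:lower}, this proves (i).

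\textit{The central limit theorem:} Let $H>1/3$. As $c$ does not depend on $\eps$, we may take $\eps<c$ and apply Proposition \ref{prop:improve} once more with $K=K_*$. This gives
\begin{equation}\label{eq:expansion}
\sqrt N\,\|h+\I_{\ell_0}M\|\to0\qquad\text{in probability.}
\end{equation}
By the finite-dimensional central limit theorem and \eqref{eq:M}, $\sqrt NM$ converges weakly to $\M$ on $C([0,T])$. Moreover, $\M$ inherits the bound $\ev[[\M]_\ell]\le C_\eps\ell^{(1+H)/2-\eps}$.

Let $0<\theta<(3H-1)/2$. By Lemma \ref{lem:inverse}, for dyadic $\ell\le1/2$,
\[
\ev\|(\I_\ell-\I_{2\ell})\M\|\le C\ell^\theta,\qquad\text{and}\qquad\ev\|(\I_\ell-\I_{2\ell})\sqrt NM\|\le C\ell^\theta\ \text{ if }\ell\ge\ell_0 .
\]
So $\I_\ell\M$ converges uniformly, almost surely, to a continuous centred Gaussian process $\G$ as $\ell\to0$ through dyadic values. For fixed $\ell$, the map $\I_\ell$ is continuous, so $\sqrt N\I_\ell M$ converges weakly to $\I_\ell\M$. The second bound is uniform in $N$ and summable over dyadic $\ell$. It follows that $\sqrt N\I_{\ell_0}M$ converges weakly to $\G$. By \eqref{eq:expansion} and the symmetry of $\G$, so does $\sqrt Nh$.

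Letting $\ell\to0$ in $k*\I_\ell\M=\Pi_\ell\M$ shows that $k*\G=\M$. Any continuous solution of this equation satisfies $\Pi_\ell\G=\I_\ell\M$ for all $\ell$, so the solution is unique. Finally, by the Borel--Cantelli lemma, for every $\theta<(3H-1)/2$ we almost surely have $\|\G-\Pi_\ell\G\|=O(\ell^\theta)$ along dyadic $\ell$. Since $\Delta_\ell\Pi_\ell=2(\Pi_\ell-\Pi_{2\ell})$, this gives $\|\Delta_\ell\G\|=O(\ell^\theta)$ for dyadic $\ell$. Binary expansion extends the bound to all $\ell\le1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ab} R.~Atar and A.~Budhiraja. On free boundary problems for the Atlas model. arXiv:2507.15479, 2025.

\bibitem{ac} J.-P.~Aubin and A.~Cellina. \emph{Differential Inclusions}. Springer, 1984.

\bibitem{agp} F.~Aurzada, N.~Guillotin-Plantard, and F.~P\`ene. Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128, 2018.

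\bibitem{bbr} S.~Banerjee, A.~Budhiraja, and P.~Rudzis. Fluctuations of the Atlas model from inhomogeneous stationary profiles. arXiv:2310.04545, 2023.

\bibitem{bfk} A.~D.~Banner, R.~Fernholz, and I.~Karatzas. Atlas models of equity markets. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{bs} C.~Barnes and A.~Sarantsev. A note on jump Atlas models. arXiv:1610.04323, 2016.

\bibitem{bcsw} L.~Benigni, C.~Cosco, A.~Shapira, and K.~J.~Wiese. Hausdorff dimension of the record set of a fractional Brownian motion. arXiv:1706.09726, 2017.

\bibitem{cdss} M.~Cabezas, A.~Dembo, A.~Sarantsev, and V.~Sidoravicius. Brownian particles with rank-dependent drifts: out-of-equilibrium behavior. \emph{Comm. Pure Appl. Math.} 72, 2019.

\bibitem{ccv} L.~Caffarelli, C.~H.~Chan, and A.~Vasseur. Regularity theory for parabolic nonlinear integral operators. \emph{J. Amer. Math. Soc.} 24, 2011.

\bibitem{cdfm} M.~Coghi, J.-D.~Deuschel, P.~K.~Friz, and M.~Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30, 2020.

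\bibitem{dt} A.~Dembo and L.-C.~Tsai. Equilibrium fluctuation of the Atlas model. \emph{Ann. Probab.} 45, 2017.

\bibitem{fernholz} E.~R.~Fernholz. \emph{Stochastic Portfolio Theory}. Springer, 2002.

\bibitem{glm} L.~Galeati, K.~L\^e, and A.~Mayorcas. Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion. arXiv:2403.05454, 2024.

\bibitem{jettkant} P.~Jettkant. The Atlas model and SDEs with boundary interaction. arXiv:2511.17486, 2025.

\bibitem{molchan} G.~M.~Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205, 1999.

\bibitem{norros} I.~Norros. A storage model with self-similar input. \emph{Queueing Systems} 16, 1994.

\bibitem{ssw} R.~L.~Schilling, P.~Sztonyk, and J.~Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli} 18, 2012.

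\bibitem{shkolnikov} M.~Shkolnikov. Competing particle systems evolving by interacting L\'evy processes. \emph{Ann. Appl. Probab.} 21, 2011.

\bibitem{tanaka} H.~Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.} 9, 1979.

\end{thebibliography}

\end{document}
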